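\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\met}{\mathcal{MET}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ra}{\rightarrow}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hd}[1]{\bigskip\bigskip\noindent{\bf\large #1}\medskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{The Optimal Size of the Covers in the Farrell--Ontaneda Theorem on Pinched Negatively Curved Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farrell and Ontaneda showed that a closed hyperbolic manifold of large dimension has, for each $\e>0$, a finite cover $N$ for which the inclusion $\cT^\e(N)\hookrightarrow\cT(N)$ of Teichm\"uller spaces is not homotopically trivial. We determine how large $N$ has to be. In every dimension $n\geq 6$ some cover of degree at most $e^{C/\e}$ works, and no cover of degree at most $e^{c/\e}$ does. We also show that their hypothesis of a large embedded ball is necessary. For covers in which embedded balls have bounded radius, and for $\e$ below a constant independent of the degree, the hyperbolic metric lies in a contractible component of $\cT^\e(N)$.
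\end{abstract}

\hd{Section 0. Introduction.}

All manifolds are connected. For a closed smooth manifold $M$, let $\met(M)$ be the space of Riemannian metrics on $M$ with the $C^\infty$ topology, and let $DIFF_0(M)$ be the group of diffeomorphisms homotopic to the identity. Following \cite{FO}, the Teichm\"uller space $\cT(M)$ is the quotient of $\met(M)$ by $DIFF_0(M)$ and by scaling. We call a metric {\it $\e$-normal} if its sectional curvatures lie in $[-1-\e,-1]$, and {\it $\e$-pinched} if it is a multiple of an $\e$-normal metric. The $\e$-pinched metrics form a subspace $\cT^\e(M)\subset\cT(M)$. If $M$ is hyperbolic (which always means real hyperbolic), we take the hyperbolic metric as base point and write
$$\iota_k:\pi_k(\cT^\e(M))\ra\pi_k(\cT(M))$$
for the map induced by the inclusion.

The main theorem of \cite{FO} concerns closed hyperbolic $n$-manifolds $M$ with $n$ large compared with a given $k_0$. It says that for each $\e>0$ there is a finite cover $N$ of $M$ for which $\iota_k\neq 0$ whenever $1\leq k\leq k_0$ and $n+k\equiv 3 \bmod 4$. Versions were later obtained for Gromov--Thurston manifolds \cite{So}, for complex hyperbolic manifolds \cite{FS}, and for classes of infinite order \cite{BFJ}. The cover in \cite{FO} comes from residual finiteness, and no bound on its degree is given. Two questions therefore remain: how large must $N$ be, and which covers work? We answer both.

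The degrees $k$ that occur are governed by Gromoll's homomorphism
$$\pi_k(DIFF(\D^{n-1},\p))\ra\pi_{k-1}(DIFF(\D^n,\p))\ra\Theta_{n+k},$$
where $\Theta_{n+k}$ is the group of homotopy spheres. We call $k\geq 1$ {\it admissible} (for $n$) if this composition is non-zero.

\st{Remarks.}

\st{A.} The integer $k$ is known to be admissible in the following cases:
\begin{enumerate}
\item[(1)] $n+k\equiv 3\bmod 4$ and $n$ is large compared with $k$ \cite[(3.3)]{FO};
\item[(2)] $k=1$, $n\geq 6$ and $\Theta_{n+1}\neq 0$ (Cerf; see \cite[(3.3)]{FO});
\item[(3)] $n\geq 7$ and $n+k\equiv 1,2\bmod 8$ \cite{CSS}.
\end{enumerate}
Since $\Theta_7\neq0$, every $n\geq 6$ has an admissible $k\leq 7$.

\st{B.} A $\pi$-manifold is a stably parallelizable manifold. Every closed hyperbolic manifold has a finite cover that is a $\pi$-manifold \cite[p.~553]{Su1}, and all further covers are then $\pi$-manifolds.

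\medskip
Our main result gives the optimal size of the cover.

\st{Theorem 1.} {\it Let $M$ be a closed hyperbolic manifold of dimension $n\geq 6$, and let $k_0\geq 1$. There are positive constants $c=c(n)$, $C=C(M,k_0)$ and $\e_1=\e_1(M)$ such that, for $0<\e\leq\e_1$:
\begin{enumerate}
\item[(a)] $M$ has a cover $N$ of degree at most $e^{C/\e}$ for which $\iota_k\neq 0$ for all admissible $k\leq k_0$.
\item[(b)] For every cover $N$ of degree at most $e^{c/\e}$, the inclusion $\cT^\e(N)\hookrightarrow\cT(N)$ is homotopic to a constant map.
\item[(c)] For every cover $N$ of degree at most $e^{c/\sqrt{\e}}$, the component of the hyperbolic metric in $\cT^\e(N)$ is contractible.
\end{enumerate}}

\st{Corollary.} {\it For $n\geq 6$, let $V_n(\e)$ be the least volume of a closed hyperbolic $n$-manifold $N$ for which $\cT^\e(N)\hookrightarrow\cT(N)$ is not homotopic to a constant map. There are positive constants $c,C$, depending only on $n$, such that $c/\e\leq\log V_n(\e)\leq C/\e$ for all small $\e$.}

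\medskip
Large degree is not sufficient. Let $R(N)$ be the maximum over all points of the injectivity radius of $N$. The second question is answered by the following dichotomy.

\st{Theorem 2.} {\it Let $M$ be a closed hyperbolic $\pi$-manifold of dimension $n\geq 6$, and let $N_1,N_2,\dots$ be finite covers of $M$.
\begin{enumerate}
\item[(a)] If $R(N_i)\ra\infty$, then for every $\e>0$ and every admissible $k$ we have $\iota_k\neq0$ for all but finitely many $N_i$.
\item[(b)] If $R(N_i)$ is bounded, then there is $\e_2>0$ such that, for all $\e\leq\e_2$ and all $i$, the component of the hyperbolic metric in $\cT^\e(N_i)$ is contractible. In particular $\iota_k=0$ for every $k\geq1$.
\end{enumerate}}

Theorem 1(b) does not need a hyperbolic metric. We write $\|M\|$ for the simplicial volume.

\st{Addendum.} {\it For each $n\geq 4$ there is $c(n)>0$ such that, for every closed smooth $n$-manifold $M$, the inclusion $\cT^\e(M)\hookrightarrow\cT(M)$ is homotopic to a constant map whenever $\e\log(2+\|M\|)\leq c(n)$. Theorems 1(c) and 2(b) also hold for all closed hyperbolic $M$ of dimension $n\geq4$.}

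\medskip
Some comments on these results follow.

\st{1.} Theorems 1(a) and 2(a) come from the construction of \cite{FO}, which builds on \cite{FJ}; we only add the rate. The new content is in the converse statements.

\st{2.} It was observed in \cite{FO}, using Ye's theorem on the Ricci flow \cite{Ye}, that the inclusion is homotopically trivial when $M$ is hyperbolic of even dimension and $\e$ is below some $\e_0(M)$. The closest quantitative results are the theorems of Tian, Hamenst\"adt--J\"ackel \cite{HJ} and J\"ackel \cite{Ja}, which find an Einstein metric near an almost hyperbolic one. They require a weighted $L^2$ norm of $Ric+(n-1)g$ to be small. For $n\geq4$, pinching alone guarantees this in general only if $\e$ is below a negative power of the volume. The Addendum replaces the power by a logarithm, and Theorem 1(a) shows that this is best possible. We use neither Einstein metrics nor bounds on derivatives of the curvature.

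\st{3.} Theorem 2(b) applies whenever all the groups $\pi_1N_i$ contain a fixed non-trivial normal subgroup of $\pi_1M$. Indeed, every point of $\bH^n$ is moved a bounded distance by some conjugate of a fixed non-trivial element. Examples are the cyclic covers defined by a surjection $\pi_1M\ra\Z$. So, for small $\e$, the conclusion of \cite{FO} can fail for covers of arbitrarily large degree.

\st{4.} We do not know whether $\cT^\e(N)$ is connected in the range of Theorem 1(b), nor whether $\sqrt\e$ can be replaced by $\e$ in Theorem 1(c). We also do not know whether Theorem 1(a) has an analogue in dimensions 4 and 5.

\medskip
Everything above will be deduced from Theorems 3 and 4 below.

\st{Theorem 3.} {\it Given $n\geq 6$ and $k_0$ there is $C_0$ with the following property. If $0<\e\leq1$ and $N$ is a closed hyperbolic $n$-dimensional $\pi$-manifold with $R(N)\geq C_0/\e$, then $\iota_k\neq0$ for all admissible $k\leq k_0$.}

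\medskip
For Theorem 4, let $g$ and $g_0$ be negatively curved metrics on a closed manifold $M$. There is a unique harmonic map $f:(M,g)\ra(M,g_0)$ homotopic to the identity \cite{ES}, \cite{Ha}, and it depends continuously on $g$ in the $C^\infty$ topologies \cite{EL}. If $f$ is a diffeomorphism we put
$$h=f_*g-g_0,\qquad D(g,g_0)=\sup\nolimits_M|h|.$$
Otherwise we put $D(g,g_0)=\infty$. Norms and covariant derivatives are taken with respect to $g_0$.

\st{Theorem 4.} {\it Let $g,g_0$ be $\e$-normal metrics on a closed manifold $M$ of dimension $n\geq4$, where $\e>0$.
\begin{enumerate}
\item[(i)] There are $\delta_0\in(0,1)$ and $A$, depending only on $n$, such that if $\e\leq\delta_0$ and $D(g,g_0)\leq\delta_0$, then
$$\sup(|h|+|\nabla h|)\leq A\,\e\log(2+\vol(M,g_0)).$$
\item[(ii)] Suppose that $g_0$ is hyperbolic and that its injectivity radius at every point lies in $[r_0,R]$, where $r_0>0$. There are $\delta_0\in(0,1)$ and $A$, depending only on $n,r_0,R$, such that if $\e\leq\delta_0$ and $D(g,g_0)\leq\delta_0$, then $\sup(|h|+|\nabla h|)\leq A\e$.
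\end{enumerate}}

Section 1 derives Theorems 1 and 2, the Addendum and the Corollary from these two results. Theorem 3 is proved in Section 2 and Theorem 4 in Section 3.

\hd{Section 1. Proof of Theorems 1 and 2, the Addendum and the Corollary.}

In this section we assume Theorems 3 and 4. As in Earle and Eells' work on surfaces \cite{EE}, harmonic maps will provide a slice for the action of $DIFF_0(M)$.

Let $\cN$ be the space of $\e$-normal metrics on $M$ whose largest sectional curvature equals $-1$. Rescaling identifies $\cT^\e(M)$ with $\cN/DIFF_0(M)$. Fix $g_0\in\cN$. Replacing $g$ by $\phi_*g$, with $\phi\in DIFF_0(M)$, replaces $f$ by $f\phi^{-1}$. So $h$ and $D(g,g_0)$ depend only on the class of $g$.

\st{Lemma 1.1.} {\it Let $B<\delta_0<1$. Suppose that $\sup(|h|+|\nabla h|)\leq B$ for all $g$ in
$$U(g_0)=\{g\in\cN: D(g,g_0)\leq\delta_0\}.$$
Then the image of $U(g_0)$ in $\cT^\e(M)$ is open and closed. On this image, $[g]\mapsto g_0+h$ is a continuous lift to $\met(M)$ of the inclusion into $\cT(M)$.}

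\st{Proof.} The set $U(g_0)$ equals $\{D<\delta_0\}$, so it is open. On $U(g_0)$ the maps $f$ satisfy a uniform bi-Lipschitz bound. A limit of such maps is a local diffeomorphism homotopic to the identity, hence a diffeomorphism. So $U(g_0)$ is closed. It is also invariant. Finally, $g_0+h=f_*g$ represents the same point of $\cT(M)$ as $g$. This proves the Lemma.

\st{Lemma 1.2.} {\it There is $c_1=c_1(n)>0$ with the following property. Suppose in addition that $g_0$ is hyperbolic, $\e\leq1$ and $B\leq c_1\sqrt\e$. Then the image of $U(g_0)$ is the component of $[g_0]$ in $\cT^\e(M)$, and it is contractible.}

\st{Proof.} We show that $g_\tau=g_0+\tau h$ is $\e$-pinched for $0\leq\tau\leq1$. With all indices lowered, the curvature tensor of a metric $g'$ is a linear expression in $g'$ and $\nabla^2g'$ plus a term $g'^{-1}*\nabla g'*\nabla g'$. (Here $*$ denotes a universal contraction.) Let $P$ be a decomposable bivector of unit $g_0$-length, and let $K_\tau$ be the sectional curvature of $g_\tau$ on $P$. It follows that the function
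$$\tau\mapsto (K_\tau+1)\,|P|^2_{g_\tau}$$
has second derivative $O(B^2)$. It vanishes at $\tau=0$. Since $|P|_{g_1}^2/|P|_{g_\tau}^2=1+O((1-\tau)B)$ and $|K_1+1|\leq\e$, we get
$$K_\tau+1=\tau(K_1+1)+O\big(\tau(1-\tau)(\e B+B^2)\big).$$
If $c_1$ is small, the error is at most $\beta=(1-\tau)\e/3$. Then $-K_\tau\in[1-\beta,\,1+\tau\e+\beta]$, and the ratio of these endpoints is at most $1+\e$.

Hence $([g],\tau)\mapsto[g_\tau]$ deforms the image of $U(g_0)$ to $[g_0]$ inside $\cT^\e(M)$. The deformation stays in that image, which is open and closed. This proves the Lemma.

\st{Proof of the first statement of the Addendum.} A metric with curvature at most $-1$ has volume at most $C(n)\|M\|$ \cite{Gr}. So if $c(n)$ is small, Theorem 4(i) shows that Lemma 1.1 applies to every $g_0\in\cN$. We have $g_0\in U(g_0)$, and $\cN$ is second countable. Therefore countably many of these sets, say $U_1,U_2,\dots$, cover $\cN$. The sets $U_j\setminus\bigcup_{i<j}U_i$ are disjoint, open and invariant. Using the $j$-th lift on the $j$-th set, we lift the inclusion $\cT^\e(M)\hookrightarrow\cT(M)$ to $\met(M)$. As $\met(M)$ is convex, the inclusion is homotopic to a constant map.

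\st{Proof of Theorem 1.} A cover $N$ of degree $d$ has $\|N\|=d\|M\|$ and $\vol(N)=d\,\vol(M)$. So (b) follows from the statement just proved, and (c) follows from Theorem 4(i) and Lemma 1.2. These arguments need only $n\geq4$.

For (a), fix a finite cover $M'$ of $M$ that is a $\pi$-manifold. The group $\pi_1M'$ is finitely generated and linear. By \cite{BC} it has, for each $l\geq1$, a subgroup of index at most $e^{C'l}$ that contains no non-trivial element of word length at most $l$. Word length is comparable to displacement in $\bH^n$. So the corresponding cover $N$ has $R(N)\geq c'l-C''$, where the constants depend only on $M'$. Take $l$ of order $1/\e$ and apply Theorem 3.

\st{Proof of Theorem 2.} Part (a) follows from Theorem 3. For (b), the injectivity radius of $N_i$ is everywhere at least that of $M$. So Theorem 4(ii) applies with constants independent of $i$, and Lemma 1.2 applies for small $\e$. Again only $n\geq4$ is needed, which completes the proof of the Addendum.

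\st{Proof of the Corollary.} The simplicial volume of a hyperbolic $n$-manifold is a fixed multiple of its volume, so the Addendum gives the lower bound. For the upper bound, apply Theorem 1(a) with $k_0=7$ to one fixed $M$ of dimension $n$.

\hd{Section 2. Proof of Theorem 3.}

We follow \cite{FO} and keep track of the curvature. Fix an admissible $k\leq k_0$ and a class in $\pi_k(DIFF(\D^{n-1},\p))$ with non-zero image in $\Theta_{n+k}$. Represent it by a smooth family $f_{u,\tau}$, where $u\in\bS^{k-1}$ and $\tau\in[0,1]$. We take the family to be supported in the interior of $\D^{n-1}$, and to be the identity for $\tau$ near $0$ and $1$ and for $u$ the base point. Extend each $f_{u,\tau}$ by the identity to $\bS^{n-1}$. Fix also a smooth function $\chi:[0,1]\ra[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. These choices do not depend on $N$ or $\e$.

Let $r\geq1$ and suppose $R(N)>3r$. On an embedded ball of radius $3r$ the hyperbolic metric is $g_0=dt^2+\sinh^2(t)\sigma$, where $\sigma$ is the round metric. For $r\leq t\leq 2r$ put
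$$\Phi_{u,\tau}(t,\theta)=\big(t,\,f_{u,\tau\chi(t/r-1)}(\theta)\big).$$
Define a smooth metric $g_{u,\tau}$ on $N$ by
$$g_{u,\tau}=\left\{\begin{array}{ll}
\Phi_{u,\tau}^*g_0 & r\leq t\leq 2r,\\[3pt]
dt^2+\sinh^2(t)\,\sigma_{t/r} & 2r\leq t\leq 3r,\\[3pt]
g_0&\mbox{elsewhere,}\end{array}\right.$$
where $\sigma_s=(1-\chi(s-2))f_{u,\tau}^*\sigma+\chi(s-2)\sigma$.

\st{Claim 2.1.} {\it The sectional curvatures of $g_{u,\tau}$ are $-1+O(1/r)$, with a constant that depends only on the fixed choices.}

\medskip
The metric is hyperbolic outside the region $2r\leq t\leq3r$. In that region the paths $s\mapsto\sigma_s$ lie in a compact family that does not depend on $r$. The shape operator of a level sphere is
$$S=\coth(t)I+\tfrac{1}{2r}\,\sigma_s^{-1}\p_s\sigma_s\big|_{s=t/r}.$$
So $S-I$, its radial derivative and its tangential derivatives are all $O(1/r)$. The intrinsic curvature of the level sphere is $O(e^{-2t})$. The Claim now follows from the Riccati, Codazzi and Gauss equations.

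\medskip
Hence all the $g_{u,\tau}$ are $\e$-pinched once $r$ is a large enough multiple of $1/\e$. We have $g_{u,0}=g_0$ and $g_{u,1}=\Phi_{u,1}^*g_0$, where $\Phi_{u,1}$ is extended by the identity to an element of $DIFF_0(N)$. So the family defines a map $\bS^k\ra\cT^\e(N)$. Under the isomorphism $\pi_k(\cT(N))\cong\pi_{k-1}(DIFF_0(N))$ of \cite[Section 1]{FO}, its class corresponds, up to inversion, to that of $u\mapsto\Phi_{u,1}$.

The latter family is supported in the disc $\D^{n-1}\times[r,2r]$, and its class in the block diffeomorphism group of this disc is the chosen non-zero element of $\Theta_{n+k}$. By \cite[Lemma 3.2]{FO}, the map
$$\Theta_{n+k}=\pi_{k-1}(\widetilde{DIFF}(\D^n,\p))\ra\pi_{k-1}(\widetilde{DIFF}(N))$$
is injective for every closed hyperbolic $\pi$-manifold $N$ of dimension $n\geq5$. Therefore $\iota_k\neq0$. Only finitely many $k$ are involved, so one constant $C_0$ serves for all of them. This proves Theorem 3.

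\hd{Section 3. Proof of Theorem 4.}

Replace $g$ by $f_*g$. Then the identity map $(M,g)\ra(M,g_0)$ is harmonic and $h=g-g_0$. Write
$$m=n-1,\qquad\delta=\sup|h|,\qquad L=\log(2+\vol(M,g_0)),$$
and let $X$ be the universal cover of $M$. Throughout, $\delta$ and $\e$ are small in terms of $n$, and $C,c$ denote positive constants that depend only on $n$. The Laplacian $\Delta=\tr\nabla^2$ and all volumes refer to $g_0$. Integrals over $\bS^m$ are taken with respect to the round probability measure.

The plan is as follows. If the Theorem fails, then $h/\delta$ converges to an infinitesimal deformation of $\bH^n$ that is not conformal at infinity (Parts I--III). Each of the two hypotheses forces it to be conformal at infinity (Parts IV and V).

\bigskip
\noindent{\bf I. The equation for $h$.}

\medskip
Harmonicity of the identity map means that
\begin{equation}\label{gauge}
g^{ab}\big(\nabla_ah_{bj}-\tfrac12\nabla_jh_{ab}\big)=0.
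\end{equation}
That is, DeTurck's vector field vanishes. Hence, by \cite[Lemma 2.1]{Sh},
\begin{align*}
-2Ric(g)_{ij}={}&g^{ab}\nabla_a\nabla_bg_{ij}-g^{ab}g_0^{pq}\big(g_{ip}R^0_{jaqb}+g_{jp}R^0_{iaqb}\big)\\
&+g^{-1}*g^{-1}*\nabla g*\nabla g,
\end{align*}
where $R^0$ is the curvature tensor of $g_0$. Both curvature tensors are within $C\e$ of constant curvature $-1$. So the left side is $2mg+O(\e)$, and the terms containing $R^0$ contribute $2(\tr_gg_0)g-2g_0+O(\e)$. Since $\tr_gg_0=n-\tr\,h+O(|h|^2)$, we obtain
\begin{equation}\label{eq}
g^{ab}\nabla_a\nabla_bh+2h-2(\tr\,h)g_0=O(\e+|h|^2+|\nabla h|^2).
\end{equation}

The manifold $(X,g_0)$ has bounded curvature and infinite injectivity radius. So it has harmonic charts of uniform size in which $g_0$ is uniformly bounded in $W^{2,2n}\subset C^{1,1/2}$ \cite{An}. H\"older norms are measured in these charts.

\st{Lemma 3.1.} {\it $\|h\|_{C^{1,1/2}}\leq C(\delta+\e)$.}

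\st{Proof.} Let $\Lambda$ be the supremum, over all unit balls in $X$, of the $W^{2,2n}$ norm of $h$. It is finite because $M$ is compact. On unit balls, the Gagliardo--Nirenberg inequality gives $\|\nabla h\|_{L^{4n}}^2\leq C\delta\Lambda$. The term $(g^{ab}-g_0^{ab})\nabla_a\nabla_bh$ also has $L^{2n}$ norm at most $C\delta\Lambda$. So (\ref{eq}) and the interior $W^{2,2n}$ estimate for $\Delta$ give $\Lambda\leq C(\delta+\e+\delta\Lambda)$. Since $\delta$ is small, the Lemma follows.

\medskip
It therefore suffices to bound $\delta$. From now on we assume $\e\leq\delta$, so that $|\nabla h|\leq C\delta$.

\bigskip
\noindent{\bf II. Comparing geodesic spheres.}

\medskip
Fix $x\in X$. Identify $(T_xX,g_0)$ and $(T_xX,g)$ with $\R^n$ by isometries that are within $C\delta$ of each other. Let $(t,\theta)$ be geodesic polar coordinates about $x$ for $g_0$. Write
$$\big(\rho(t,\theta),\,\varphi_t(\theta)\big)$$
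for the polar coordinates of the same point with respect to $g$. Thus $\varphi_t$ maps $\bS^m$ to itself. Let $a(t,\theta)$ be the $g$-angle between $\p_t$ and the $g$-gradient of $\rho$. For a diffeomorphism $\varphi$ of $\bS^m$, let $H_\varphi(\theta)\geq1$ be the ratio of the largest to the smallest singular value of $d\varphi_\theta$.

By Rauch's theorem, the exponential map of an $\e$-normal metric stretches angular vectors at distance $t$ by a factor between $\sinh t$ and $e^{\e t}\sinh t$.

\st{Lemma 3.2.} {\it The following hold.
\begin{enumerate}
\item[(1)] $a(t,\theta)\leq C\int_0^te^{-(t-t')/2}\,|\nabla h|(t',\theta)\,dt'$.
\item[(2)] $|\rho-t|\leq C\delta t$ and $d(\varphi_t(\theta),\theta)\leq C\delta$. For $s\geq t$ we have $d(\varphi_t(\theta),\varphi_s(\theta))\leq C\delta e^{-t/2}$.
\item[(3)] $\varphi_s$ is a diffeomorphism. If $\e s\leq1$, then $H_{\varphi_s}(\theta)-1\leq C(\e s+|h|+a)(s,\theta)$.
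\end{enumerate}}

\st{Proof.} The $g_0$-geodesic $t\mapsto(t,\theta)$ has $g$-geodesic curvature at most $C|\nabla h|$. The $g$-Hessian of $\rho$ is at least $g-d\rho^2$. So, with respect to $g$-arclength,
$$(\cos a)'\geq\sin^2a-C|\nabla h|\sin a.$$
Hence $\p_ta\leq-a/2+C|\nabla h|$ wherever $0<a\leq1/2$. Since $a\ra0$ as $t\ra0$ and $|\nabla h|\leq C\delta$, the angle never reaches $1/2$. This gives (1), and in particular $a\leq C\delta\min(t,1)$.

The first bound in (2) holds because $|h|\leq\delta$. The other two follow by integrating $|\p_t\varphi_t|\leq Ca/\sinh\rho\leq C\delta e^{-t/2}$.

For (3), write $d\varphi_s$ as the composition of four maps. The first is the derivative of the $g_0$-exponential map onto the sphere $\Sigma=\{t=s\}$; its ratio of singular values is at most $e^{\e s}$. The second is the change of metric from $g_0$ to $g$, with ratio $1+O(|h|)$. The third is the $g$-orthogonal projection of $T\Sigma$ onto $\ker d\rho$. These two hyperplanes make an angle at most $a+C|h|$, so the ratio is $1+O(a+|h|)$. The fourth is the inverse of the derivative of the $g$-exponential map, with ratio at most $e^{2\e s}$. All four maps are invertible. So $\varphi_s$ is a covering map of $\bS^m$, hence a diffeomorphism, and the estimate follows. This proves the Lemma.

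\bigskip
\noindent{\bf III. Passing to a limit.}

\medskip
Suppose that (i) or (ii) of Theorem 4 is false. By Lemma 3.1 there is then a sequence of examples, indexed by $i$, with
\begin{equation}\label{seq}
\delta_i\ra0,\qquad \e_i/\delta_i\ra0,\qquad\mbox{and in case (i) also}\quad \e_iL_i/\delta_i\ra0.
\end{equation}
Choose $x_i\in X_i$ with $|h_i(x_i)|=\delta_i$, and apply Part II at $x_i$. We pass to subsequences without comment.

The pointed manifolds $(X_i,g_{0,i},x_i)$ converge in the $C^1$ sense. By Rauch's theorem the limit is hyperbolic space $(\bH^n,g_{\bH},o)$. By Lemma 3.1, $h_i/\delta_i$ converges locally in $C^1$ to a tensor $\bar h$ on $\bH^n$ with
$$|\bar h|\leq1,\qquad|\bar h(o)|=1,\qquad \mathrm{div}\,\bar h=\tfrac12\,d\,\tr\,\bar h.$$
The last equation is the limit of (\ref{gauge}).

In polar coordinates about $o$, define $F_i:\bH^n\ra\bH^n$ by $F_i(t,\theta)=(\rho_i(t,\theta),\varphi_{i,t}(\theta))$. Write $F_i=id+\delta_iY_i$ in the ball model. By Lemma 3.2(2), the vector fields $Y_i$ are locally uniformly bounded.

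\st{Claim 3.3.} {\it The $Y_i$ converge locally uniformly to a smooth vector field $Y$ with $\mathcal{L}_Yg_{\bH}=\bar h$ and $\Delta Y=mY$.}

\medskip
On a fixed ball, the polar coordinates of $g_{0,i}$ and of $g_i$ identify distances with hyperbolic distances up to an error $O(\e_i)=o(\delta_i)$. Let $p,q\in\bH^n$, and let $\gamma$ be the unit speed geodesic from $p$ to $q$. The $g_{0,i}$-geodesic and the $g_i$-geodesic between the corresponding points of $X_i$ both converge in $C^1$ to $\gamma$. Measuring each of them in both metrics, we find
$$\frac{d(F_ip,F_iq)-d(p,q)}{\delta_i}\ \ra\ \frac12\int_\gamma\bar h(\gamma',\gamma').$$
By the first variation formula,
\begin{equation}\label{var}
\langle Y_i(q),\gamma'\rangle-\langle Y_i(p),\gamma'\rangle\ \ra\ \frac12\int_\gamma\bar h(\gamma',\gamma'),
\end{equation}
locally uniformly on pairs $p\neq q$.

Choose $n+1$ points $p_j$ that do not lie on a hyperplane, and arrange that $Y_i(p_j)$ converges for each $j$. At any $q$, the directions to those $p_j$ different from $q$ span $T_q\bH^n$. So (\ref{var}) shows that $Y_i$ converges locally uniformly to a $C^1$ vector field $Y$. Differentiating the limit of (\ref{var}) along $\gamma$ gives $\mathcal{L}_Yg_{\bH}=\bar h$. The equation $\mathrm{div}\,\bar h=\frac12d\,\tr\,\bar h$ now says that $\Delta Y+Ric(Y)=0$ weakly. So $\Delta Y=mY$, and $Y$ is smooth. This proves the Claim.

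\medskip
Write $Y=y\,\p_t+v_t$, where $v_t$ is a vector field on $\bS^m$. By Lemma 3.2(2), $|y|\leq Ct$, and $v_t$ converges to a continuous vector field $v$ with $|v_t-v|_\sigma\leq Ce^{-t/2}$. Thus $Y$ extends continuously to the closed ball, with boundary value $v$. The same Lemma shows that, for any sequence $s_i\ra\infty$,
\begin{equation}\label{bdry}
\varphi_{i,s_i}=id+\delta_i\big(v+o(1)\big)\qquad\mbox{uniformly on }\bS^m\subset\R^n.
\end{equation}

\st{Claim 3.4.} {\it The vector field $v$ is not conformal.}

\medskip
Suppose it is. Then $v$ is the boundary value of a Killing field $Z$ of $\bH^n$. The radial part of $Z$ is bounded, and its angular part is $v+O(e^{-2t})$. So $W=Y-Z$ has hyperbolic length at most $Ce^{t/2}$. Also $\Delta W=mW$, and hence $\Delta|W|\geq m|W|$ where $W\neq0$.

The function $w=\cosh^{2/3}t$ satisfies $\Delta w\leq\frac{2n}3w<mw$. Moreover $|W|/w\ra0$ at infinity. If $W$ were not zero, then $|W|/w$ would have a positive maximum, and at that point $\Delta|W|\leq(|W|/w)\Delta w<m|W|$. So $W=0$. Then $\bar h=0$, which contradicts $|\bar h(o)|=1$. This proves the Claim.

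\medskip
To prove Theorem 4 it remains to show, in each of the two cases, that $v$ is conformal.

\bigskip
\noindent{\bf IV. Proof of (i).}

\medskip
We need four lemmas. The first is a weighted form of Koiso's inequality \cite{Ko}; compare \cite{HJ}.

\st{Lemma 3.5.} {\it For every smooth function $u$ on $M$,}
$$\int_M(|h|^2+|\nabla h|^2)u^2\leq C\delta^2\int_M|\nabla u|^2+C\e^2\int_Mu^2.$$

\st{Proof.} Let $q$ be a symmetric 2-tensor with trace-free part $q^\circ$. Integration by parts gives
$$0\leq\int\tfrac12|\nabla_iq_{jl}-\nabla_jq_{il}|^2+|\mathrm{div}\,q|^2\leq\int|\nabla q|^2-n|q^\circ|^2+C\e|q|^2.$$
Apply this to three quarters of $\int|\nabla q|^2$. Since $n\geq4$, we get
$$Q(q):=\int|\nabla q|^2-2|q|^2+2(\tr\,q)^2\ \geq\ \frac14\int|\nabla q|^2+|q|^2.$$
Now take $q=uh$. Pair (\ref{eq}) with $u^2h$ and integrate by parts, using
$$g^{ab}\langle\nabla_ah,\nabla_b(u^2h)\rangle=g^{ab}\langle\nabla_aq,\nabla_bq\rangle-|du|_g^2|h|^2.$$
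The result is
$$Q(q)\leq C\delta^2\int|\nabla u|^2+C\e\int|h|u^2+C\delta\int\big(|\nabla q|^2+|q|^2+u^2|\nabla h|^2\big).$$
We have $u^2|\nabla h|^2\leq2|\nabla q|^2+2\delta^2|\nabla u|^2$, and $C\e|h|u^2\leq\frac1{16}|q|^2+C\e^2u^2$. For small $\delta$ the terms in $q$ can be absorbed on the left, and the Lemma follows.

\medskip
The second lemma is the standard estimate for the volume of a Margulis tube (see \cite{BS}, \cite{Re}). We include the proof for variable curvature.

\st{Lemma 3.6.} {\it The injectivity radius of $(M,g_0)$ is at least $e^{-CL}$.}

\st{Proof.} Put $b=\sqrt{1+\e}$; we may assume $b\leq11/10$. Let $\ell$ be the length of a shortest closed geodesic. We may assume that $\ell$ is small. Let $T$ be the corresponding deck transformation and let $B\in O(m)$ be its normal holonomy.

The element $B^2$ lies in a torus of dimension $j=\lfloor m/2\rfloor$. By Dirichlet's principle there is an integer $1\leq p\leq C\ell^{-j/(j+1)}$ with $\|B^p-I\|\leq C\ell^{1/(j+1)}$. By Rauch's theorem, $T^p$ moves a point at distance $t$ from its axis by at most $C\ell^{1/(j+1)}e^{bt}$. This is less than the Margulis constant for $t\leq t_0$, where $e^{bt_0}=c\,\ell^{-1/(j+1)}$. By the Margulis lemma, the tube of radius $t_0$ about the closed geodesic is embedded. Hence
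$$\vol(M)\geq c\,\ell\,e^{mt_0}\geq c\,\ell^{\,1-m/(b(j+1))}\geq c\,\ell^{-1/5},$$
because $m/(j+1)\geq4/3$ for $n\geq4$. This proves the Lemma.

\medskip
The third lemma is the key step. It says that a typical geodesic ray spends time only $O(L)$ in the region where $h$ is comparable to its maximum.

\st{Lemma 3.7.} {\it If $2\leq r\leq\delta/\e$, then for every $x\in X$}
$$\int_1^r\int_{\bS^m}(|h|^2+|\nabla h|^2)(t,\theta)\,d\theta\,dt\leq C\delta^2L.$$

\st{Proof.} Put $\kappa=1/r$, so that $(\e/\delta)^2\leq\kappa\leq1$. By Lemmas 3.1 and 3.5 there is $C_1=C_1(n)$ such that $V=(|h|^2+|\nabla h|^2)/(C_1\delta^2)$ satisfies $V\leq1$ and
$$\int Vu^2\leq\frac12\int|\nabla u|^2+\frac\kappa2\int u^2$$
for all $u$. So the operator $P=-\Delta-V+\kappa$ on $M$ is at least $\kappa/2$.

Let $w$ solve $Pw=\kappa$. Then $\|w\|_{L^2(M)}\leq2\,\vol(M)^{1/2}$. Also $P(w-1)=V\geq0$, and pairing with the negative part of $w-1$ shows that $w\geq1$. Hence $\Delta w\geq-2w$. By the mean value inequality, $w^2$ at any point of $X$ is at most $C$ times its integral over the unit ball about that point. By Lemma 3.6 this ball projects to $M$ with multiplicity at most $e^{CL}$. So $w\leq e^{CL}$. The function $\psi=\log w$ therefore satisfies
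\begin{equation}\label{psi}
0\leq\psi\leq CL,\qquad\Delta\psi=\kappa-V-\frac\kappa w-|\nabla\psi|^2\leq\kappa-V.
\end{equation}

Lift to $X$ and write the volume element as $J\,dt\,d\theta$. Since $\e r\leq1$, comparison gives, for $1/2\leq t\leq r+1$,
$$ce^{mt}\leq J\leq Ce^{mt},\qquad|\Delta t-m|\leq C(\e+e^{-2t}).$$
Let $G=\eta(t)e^{-mt}$, where $\eta\geq0$ equals $1$ on $[1,r]$, is supported in $[1/2,r+1]$, and has $C^2$ norm at most $C$. On $[1,r]$ we have $\Delta G=m(m-\Delta t)e^{-mt}$. Hence
$$\int_XG\leq Cr,\qquad\int_X|\Delta G|\leq C(1+\e r)\leq C.$$
By (\ref{psi}),
$$\int_XGV\leq\kappa\int_XG-\int_X\psi\,\Delta G\leq CL.$$
Since $GJ\geq c$ on $[1,r]$, the Lemma follows.

\medskip
The last lemma is a stable form of Liouville's theorem. Its proof is a simple case of the method of Hirsch--Zemas and Guerra--Lamy--Zemas (see \cite{GLZ}).

\st{Lemma 3.8.} {\it Let $\varphi$ be an orientation preserving diffeomorphism of $\bS^m$ with $H_\varphi\leq2$. There is a M\"obius transformation $\Psi$ with}
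$$\|\varphi^{-1}\Psi-id\|_{L^2}\leq C\,\|H_\varphi-1\|_{L^2}.$$

\st{Proof.} Put $\beta=\|H_\varphi-1\|_{L^2}$. The energy $E(u)=\int(|du|^2/m)^{m/2}$ of a map $u:\bS^m\ra\bS^m$ is unchanged by precomposition with M\"obius transformations. Let $\nu_1,\dots,\nu_m$ be the singular values of $d\varphi$. Changing variables,
$$E(\varphi^{-1})=\int_{\bS^m}\Big(\frac1m\sum\nu_j^{-2}\Big)^{m/2}\prod\nu_j\ d\theta\leq1+C\beta^2.$$
The inequality holds because the integrand is a scale invariant smooth function of the $\nu_j$ that attains its minimum $1$ when they are all equal.

By Hersch's lemma (see \cite[Section 2]{GLZ}) we can choose $\Psi$ so that $u=\varphi^{-1}\Psi$ has mean zero in $\R^n$. Jensen's inequality gives $\int|du|^2\leq m+C\beta^2$, while $\int|u|^2=1$. The first two non-zero eigenvalues of $\bS^m$ are $m$ and $2m+2$. So the component $\theta\mapsto B\theta$ of $u$ in the first eigenspace satisfies $\|u-B\theta\|_{L^2}\leq C\beta$. Since $|u|=1$, it follows that $\|\,|B\theta|^2-1\|_{L^2}\leq C\beta$. Hence $|B^TB-I|\leq C\beta$, and $B$ is within $C\beta$ of an orthogonal matrix $O$. Replacing $\Psi$ by $\Psi O^{-1}$ proves the Lemma.

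\medskip
We return to the sequence (\ref{seq}). Put $r_i=(L_i\delta_i/\e_i)^{1/2}$. Then
$$r_i\ra\infty,\qquad L_i/r_i\ra0,\qquad\e_ir_i/\delta_i\ra0.$$
Lemma 3.2(1) and Young's inequality give $\int_1^ra^2\,dt\leq C\delta^2+C\int_1^r|\nabla h|^2\,dt$ along each ray. So by Lemma 3.7 there is $s_i\in[r_i/2,r_i]$ with
$$\int_{\bS^m}(|h_i|^2+a_i^2)(s_i,\theta)\,d\theta\leq C\delta_i^2L_i/r_i=o(\delta_i^2).$$
Write $\varphi_i=\varphi_{i,s_i}$. By Lemma 3.2(3), $H_{\varphi_i}\leq2$ and $\|H_{\varphi_i}-1\|_{L^2}=o(\delta_i)$. Lemma 3.8 then gives M\"obius transformations $\Psi_i$ with
\begin{equation}\label{mob}
\|\varphi_i^{-1}\Psi_i-id\|_{L^2}=o(\delta_i).
\end{equation}

Since $\varphi_i$ is uniformly within $C\delta_i$ of the identity, $\|\Psi_i-id\|_{L^2}\leq C\delta_i$. A divergent sequence of M\"obius transformations has a subsequence that converges almost everywhere to a constant. So $\Psi_i$ tends to the identity in the M\"obius group. The Lie algebra of this group is finite dimensional, and therefore, after passing to a subsequence,
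$$\Psi_i=id+\delta_i(z+o(1))$$
uniformly, for some conformal vector field $z$. By (\ref{bdry}) and the continuity of $v$,
$$\varphi_i^{-1}\Psi_i=id+\delta_i(z-v+o(1)).$$
Now (\ref{mob}) shows that $v=z$. This contradicts Claim 3.4 and proves (i).

\bigskip
\noindent{\bf V. Proof of (ii).}

\medskip
Let $\mathcal{C}$ be the set of discrete torsion-free groups of isometries of $\bH^n$ whose quotients have injectivity radius in $[r_0,R]$ at every point. This set is invariant under conjugation, and it is compact in the geometric topology. The next lemma is the rigidity argument of Sullivan \cite{Su2}, in the form given by McMullen \cite[Chapter 2]{Mc}.

\st{Lemma 3.9.} {\it Let $\Gamma\in\mathcal{C}$. A bounded measurable $\Gamma$-invariant field $\mu$ of trace-free symmetric endomorphisms of $T\bS^m$ vanishes almost everywhere.}

\st{Proof.} Suppose not. Identify $\bS^m$ with $\R^m\cup\{\infty\}$ so that $0$ is a Lebesgue point of $\mu$ with value $B\neq0$. The fields $\mu(\xi/j)$ converge to the constant field $B$ in $L^1_{loc}$ as $j\ra\infty$. They are invariant under conjugates of $\Gamma$, and a subsequence of these conjugates converges to some $\Gamma'\in\mathcal{C}$. So $B$ commutes with $d\gamma_\xi$ for every $\gamma\in\Gamma'$ and every $\xi$ that is not a pole of $\gamma$.

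If $\gamma$ moves $\infty$, then $d\gamma_\xi$ is a multiple of $OR_\xi$. Here $O$ is a fixed orthogonal matrix and $R_\xi$ is the reflection in the direction $\xi-\gamma^{-1}(\infty)$. Then $B$ commutes with every product of two reflections, hence with $SO(m)$. This forces $B=0$. So $\Gamma'$ consists of similarities of $\R^m$.

An isometry of $\R^m$ moves some points of $\bH^n$ an arbitrarily small distance. So the identity is the only element of $\Gamma'$ with scale factor $1$, and $\Gamma'$ is abelian. Its non-trivial elements therefore have a common axis, along which each translates by at least $2r_0$. Far from this axis the injectivity radius exceeds $R$. This contradiction proves the Lemma.

\medskip
In case (ii), each $(X_i,g_{0,i},x_i)$ is $(\bH^n,g_{\bH},o)$, and $h_i$ is invariant under a group $\Gamma_i\in\mathcal{C}$. We may assume that $\Gamma_i$ converges to some $\Gamma\in\mathcal{C}$. Then $\bar h$ is $\Gamma$-invariant.

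For a vector field $z$ on $\bS^m$, let $Sz$ be the trace-free symmetric part of its covariant derivative, regarded as an endomorphism. The operator $S$ commutes with M\"obius transformations. Its kernel, even on distributions, consists of the conformal vector fields. Restricting $\mathcal{L}_Yg_{\bH}=\bar h$ to the sphere of radius $t$ gives
$$\sinh^2(t)\big(\mathcal{L}_{v_t}\sigma+2y\coth(t)\,\sigma\big)=\bar h|_{\bS^m}.$$
Hence $|Sv_t|\leq C$. Since $v_t\ra v$ uniformly, the distribution $\mu=Sv$ is a bounded measurable field.

For $\gamma\in\Gamma$, the field $\gamma_*Y-Y$ is a Killing field, because $\bar h$ is invariant. So its boundary value $\gamma_*v-v$ is conformal, and $\mu$ is $\Gamma$-invariant. By Lemma 3.9, $\mu=0$. Thus $v$ is conformal, which contradicts Claim 3.4. This proves (ii) and completes the proof of Theorem 4.

\end{document}
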